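\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{exmp}[thm]{Example}
\newcommand{\sm}{\smallsetminus}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\hY}{\widehat{Y}}

\title{On the action of centralizers of arbitrary parabolic subgroups of Coxeter groups on their finite factors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $W_I$ be a parabolic subgroup of a Coxeter group of arbitrary rank. The elements fixing all roots of $W_I$ form a semidirect product $W^{\perp I}\rtimes Y_I$, where $W^{\perp I}$ is a reflection subgroup. Nuida proved that $Y_I$ acts trivially on the finite irreducible components of $W^{\perp I}$ if $I$ has no component of type $A_m$ with $m\geq 2$. We treat all subsets $I$. A finite component can be moved only if it has type $A_k$ and $I$ has a component $A_m$ with $m>k$, or it has type $D_k$ and $I$ has a component $A_m$ with $m\geq k$ even. All these exceptions occur, and we determine the largest group that $Y_I$ can induce. We also find the exact list of exceptions for the whole centralizer of $W_I$.
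\end{abstract}

\section{Introduction}

Let $(W,S)$ be a Coxeter system, with $S$ possibly infinite, and let $W_I$ be the parabolic subgroup generated by $I\subseteq S$. The normalizer of $W_I$ was described by Howlett \cite{How} for finite $W$ and by Brink and Howlett \cite{BH} in general; see also Borcherds \cite{Bor}. The centralizer $Z_W(W_I)$ was described by Brink \cite{Bri} for $|I|=1$ and by Nuida \cite{Nui11} in general. Its main part is the group of elements fixing every root of $W_I$. This group has the form $W^{\perp I}\rtimes Y_I$, where $W^{\perp I}$ is generated by the reflections in the roots orthogonal to those of $W_I$. The first factor is again a Coxeter group, and $Y_I$ acts on it by automorphisms of its Coxeter graph.

The finite irreducible components of $W^{\perp I}$ matter for the isomorphism problem, since they help to recognize reflections in an abstract Coxeter group \cite{Nui06}. With this motivation, Nuida \cite[Theorem 4.1]{Nui12} proved that $Y_I$ fixes them pointwise provided that $I$ has no component of type $A_m$ with $2\leq m<\infty$. He also gave a counterexample with $I$ of type $A_2$, in which two components of type $A_1$ are exchanged. We know of no later result for the excluded subsets $I$. Here we prove the following.
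\begin{quote}
\textbf{Main Theorem.}
Let $I\subseteq S$ be arbitrary. Then $Y_I$ centralizes every finite irreducible component of $W^{\perp I}$, with two possible exceptions:
\begin{itemize}
\item[(a)] the component has type $A_k$, and $I$ has a component of type $A_m$ with $m>k$;
\item[(b)] the component has type $D_k$ with $k\geq4$, and $I$ has a component of type $A_m$ with $m\geq k$ and $m$ even.
\end{itemize}
In case (b), $Y_I$ still normalizes the component.
\end{quote}
For every type of $I$ and every type of the finite part of $W^{\perp I}$, this is best possible: in a suitable Coxeter group, $Y_I$ induces all the finitely supported graph automorphisms that the theorem allows (Theorem \ref{thm:sharp}). The same method gives a sharp result for the whole centralizer, whose elements may act as $-1$ on some components of the root system of $W_I$ (Theorem \ref{thm:centralizer}).

Our proof does not use the theorem of \cite{Nui12}, but it takes three ideas from that paper. These are the passage to a finite parabolic subgroup containing $W_I$ and an orbit of components, the resulting division into two cases, and a parity argument for the inclusion $D_5\subset E_6$. The main new tool is a rigidity property (Lemmas \ref{lem:rigidA} and \ref{lem:rigidD}). Roughly, if a component of $W_I$ can be conjugated into a larger finite component of $W^{\perp I}$ inside a finite group of type $A$ or $D$, then that finite group is invariant as well. This replaces the long analysis of sequences of elementary transformations in \cite[Section 6.2]{Nui12}, and it explains the inequalities in (a) and (b).

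Sections \ref{sec:cox} and \ref{sec:known} collect the facts that we need, and Section \ref{sec:main} states the results. Section \ref{sec:general} develops the tools, and Section \ref{sec:cases} proves the restrictions on the action. Section \ref{sec:examples} constructs the examples.

\section{Coxeter groups}\label{sec:cox}

Our general reference is \cite{Hum}.

\subsection{Basic notions}

We identify $J\subseteq S$ with the corresponding full subgraph of the Coxeter graph. It is of \emph{finite type} if $W_J$ is finite. Two subsets are \emph{apart} if they are disjoint and no edge joins them. For $t\in S\sm J$, we write $J_{\sim t}$ for the component of $J\cup\{t\}$ containing $t$.

Subscripts of type symbols are always finite. We put $D_3=A_3$, $D_2=A_1^2$ and $A_0=\emptyset$. In types $A_n$ and $B_n$ the vertices $r_1,\dots,r_n$ form a path, with $m(r_{n-1},r_n)=4$ in type $B_n$. In type $D_n$ the vertices $r_1,\dots,r_{n-1}$ form a path and $r_n$ is joined to $r_{n-2}$. In type $E_n$ the vertices $r_1,r_3,r_4,\dots,r_n$ form a path and $r_2$ is joined to $r_4$.

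Let $w_0(J)$ be the longest element of a finite $W_J$. For connected $J$, it induces a nontrivial graph automorphism exactly in types $A_n$ ($n\geq2$), $D_n$ ($n$ odd), $E_6$ and $I_2(n)$ ($n$ odd). In the other cases $J$ is of \emph{$(-1)$-type}.

\subsection{Root systems and subsystems}

Let $V$ be the geometric representation, with invariant form $\langle\,,\rangle$, simple roots $\Pi=\{\alpha_s\mid s\in S\}$, roots $\Phi$ of norm $1$, and positive roots $\Phi^+$. Put $\Pi_J=\{\alpha_s\mid s\in J\}$ and $\Phi_J=W_J\Pi_J$. For $R\subseteq\Phi$, let $W(R)$ be generated by the reflections $s_\gamma$ with $\gamma\in R$, and let $R^\perp$ be the set of roots orthogonal to $R$.

We call $R$ a \emph{subsystem} if $W(R)R=R$. Then $W(R)$ is a Coxeter group, with a canonical simple system contained in $R\cap\Phi^+$ \cite{Deo89,Dye}. The \emph{components} of $R$ are its irreducible components; they are mutually orthogonal. A subsystem is \emph{parabolic} if it is $W$-conjugate to some $\Phi_J$.

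A finite subsystem $R$ spans a positive definite subspace, and $\Phi\cap\spn R$ is a finite parabolic subsystem \cite[Corollary 2.6, Proposition 2.7]{Nui11}. Thus $R$ is parabolic if and only if $R=\Phi\cap\spn R$. In that case each base of $R$ is $W$-conjugate to some $\Pi_J$.

\subsection{Finite root systems}\label{sec:finite}

Let $C$ be a finite root system. Each isometry of $C$ is the product of an element of $W(C)$ and a graph automorphism. The parabolic subsystems of $C$ are its intersections with subspaces, and their bases extend to bases of $C$. By Steinberg's theorem \cite[Section 1.12]{Hum}, the pointwise stabilizer in $W(C)$ of $L\subseteq C$ is $W(C\cap L^\perp)$.

For a finite set $T$ of coordinates we write, ignoring normalizing factors and taking $i\neq j$ in $T$,
\[
A(T)=\{e_i-e_j\},\qquad D(T)=\{\pm e_i\pm e_j\},\qquad B(T)=D(T)\cup\{\pm e_i\mid i\in T\}.
\]
The isometries of $A(T)$ are the permutations and their negatives. For $|T|\geq5$, those of $D(T)$ are the signed permutations, so the coordinates are unique up to order and signs. An irreducible subsystem of $D(T)$ is some $D(T')$ or, after changing signs, some $A(T')$.

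Let $L$ be a subsystem of $C=D(T)$ or $B(T)$, and let $T_0$ be the set of coordinates not occurring in $L$. Then $C\cap L^\perp$ consists of $D(T_0)$ or $B(T_0)$, respectively, together with some components of type $A_1$, which we call \emph{partners}. Namely, $\pm(e_i+\epsilon e_j)$ is a partner if $\pm(e_i-\epsilon e_j)$ are the only roots of $L$ involving $i$ or $j$. A signed permutation preserving each component of $L$ preserves each partner.

For the exceptional types we use the classical data in Table \ref{tab}; see \cite{How}, or the tables in \cite{DPR}. We need two further standard facts. The reducible subsystems of rank $6$ in $E_6$ have type $A_5A_1$ or $A_2^3$. In $E_8$, each parabolic subsystem of type $D_5$ or $D_7$ lies, together with its orthogonal complement, in a subsystem of type $D_8$, as one sees in the usual coordinates.

\begin{table}[ht]
\centering
\caption{The type of $C\cap X^\perp$ for a proper parabolic subsystem $X$ of $C$}\label{tab}
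\medskip
\begin{tabular}{|c||c|c|c|c|c|c|c|c|}\hline
$C\ \backslash\ X$&$A_1$&$A_2$&$A_3$&$A_4$&$D_5$&$D_7$&$E_6$&$I_2(5)$\\ \hline\hline
$E_6$&$A_5$&$A_2^2$&$A_1^2$&$A_1$&$\emptyset$&&&\\ \hline
$E_7$&$D_6$&$A_5$&$A_3A_1$&$A_2$&$A_1$&&$\emptyset$&\\ \hline
$E_8$&$E_7$&$E_6$&$D_5$&$A_4$&$A_3$&$\emptyset$&$A_2$&\\ \hline
$F_4$&$B_3$&$A_2$&&&&&&\\ \hline
$H_3$&$A_1^2$&$\emptyset$&&&&&&$\emptyset$\\ \hline
$H_4$&$H_3$&$A_2$&&&&&&$I_2(5)$\\ \hline
\end{tabular}
\end{table}

\section{Known facts on centralizers}\label{sec:known}

Put $\Phi^{\perp I}=(\Phi_I)^\perp$ and $W^{\perp I}=W(\Phi^{\perp I})$. Let $\Pi^I$ be the simple system of $\Phi^{\perp I}$, regarded as a Coxeter graph. Its components of finite type are called \emph{finite components}, and their union is $\Pi^I_\fin$.

An element $w$ centralizes $W_I$ if and only if it acts as $1$ or $-1$ on each component of $\Phi_I$. Define
\[
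\hY_I=\{w\in Z_W(W_I)\mid w\Pi^I=\Pi^I\},\qquad
Y_I=\{w\in\hY_I\mid w\alpha_s=\alpha_s\text{ for all }s\in I\}.
\]
The pointwise stabilizer of $\Phi_I$ is $W^{\perp I}\rtimes Y_I$ \cite[Theorem 4.6]{Nui11}. Likewise $Z_W(W_I)=W^{\perp I}\rtimes\hY_I$, since $\hY_I$ consists of the shortest elements of the cosets of $W^{\perp I}$.

If $K=J_{\sim t}$ is of finite type, put $\nu(J,t)=w_0(K)w_0(K\sm\{t\})$. This element maps $\Pi_J$ into $\Pi_{J\cup\{t\}}$. The following result goes back to Howlett \cite{How} and Deodhar \cite{Deo82}; for arbitrary rank see \cite[Theorem 3.5]{Nui11}.

\begin{prop}\label{prop:dec}
Suppose that $u\in W$ and $u\Pi_J\subseteq\Pi$. Then $u=\nu_{n-1}\cdots\nu_1\nu_0$ with $\nu_i=\nu(J_i,t_i)$, where $J_0=J$, each $K_i=(J_i)_{\sim t_i}$ is of finite type, and $\nu_i\Pi_{J_i}=\Pi_{J_{i+1}}$.
\end{prop}

For such a decomposition we always write $u_i=\nu_{i-1}\cdots\nu_0$. The action of $\nu=\nu(J,t)$ on $K\sm\{t\}$ is read off from the two longest elements:
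\begin{itemize}
\item[(N1)] If $K=A_n$ and $t=r_j$, then $\nu$ moves $r_1,\dots,r_{j-1}$ to the last $j-1$ vertices and $r_{j+1},\dots,r_n$ to the first $n-j$ vertices, keeping their order.
\item[(N2)] Let $t=r_j$, where $K=B_n$, or $K=D_n$ and $j\leq n-2$. Then $\nu$ reverses $r_1,\dots,r_{j-1}$. It fixes $r_{j+1},\dots,r_n$, except that it exchanges $r_{n-1}$ and $r_n$ when $K=D_n$ and $j$ is odd.
\item[(N3)] Let $K=E_6$. If $t=r_4$, then $\nu$ acts as $(r_1\,r_5)(r_3\,r_6)$. If $t=r_1$ or $r_6$, then $\nu$ permutes the three neighbours of $r_4$ cyclically.
\item[(N4)] If $K$ is of $(-1)$-type, then $\nu$ preserves each component of $K\sm\{t\}$ and fixes pointwise those of $(-1)$-type.
\end{itemize}

\section{Main results}\label{sec:main}

\begin{defn}
A connected Coxeter graph of finite type, or its root system, is \emph{dominated} by $I$ in either of the following cases:
\begin{itemize}
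\item[(a)] it has type $A_k$, and $I$ has a component of type $A_m$ with $m>k$;
\item[(b)] it has type $D_k$ with $k\geq4$, and $I$ has a component of type $A_m$ with $m\geq k$ and $m$ even.
\end{itemize}
Let $F$ be a Coxeter graph whose components are of finite type. Then $\Aut_I(F)$ denotes the group of automorphisms of $F$ that move only finitely many vertices, fix pointwise each component not dominated by $I$, and preserve each component of type $D_k$ with $k\geq4$.
\end{defn}

\begin{thm}\label{thm:main}
For every Coxeter system $(W,S)$ and every $I\subseteq S$, the group $Y_I$ acts on $\Pi^I_\fin$ by elements of $\Aut_I(\Pi^I_\fin)$.
\end{thm}

If $I$ has no component $A_m$ with $m\geq2$, nothing is dominated, and we recover \cite[Theorem 4.1]{Nui12}. If components $A_2$ are allowed too, only components of type $A_1$ can be moved. Finite components not of type $A$ or $D$ are fixed pointwise for every $I$.

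\begin{thm}\label{thm:sharp}
Let $I$ be any Coxeter graph, and let $F$ be a Coxeter graph whose components are of finite type. Let $G$ be $\Aut_I(F)$, or any subgroup of it that moves only components of type $A$. Then there is a Coxeter system $(W,S)$, containing $I\sqcup F$ as a full subgraph, such that $\Pi^I=\Pi_F$ and $Y_I$ induces exactly $G$ on $F$. If $I$ and $F$ are finite, then $S$ can be taken finite. No label $\infty$ is needed outside $I$.
\end{thm}

In particular, the conclusion of Nuida's theorem fails, in a suitable $W$, for every type of $I$ that its hypothesis excludes. Already for $I$ of type $A_2$, every finite permutation group occurs as the group induced by $Y_I$.

For the whole centralizer, call a pair of irreducible types \emph{exceptional} if it is one of the following:
\begin{itemize}
\item[(Z1)] $(A_m,A_k)$ with $m\geq k$ and $m\geq2$;
\item[(Z2)] $(X,A_1)$ or $(X,D_k)$ with $k\geq3$, where $X=A_m$ with $m\geq 2$ even or $X=D_m$ with $m\geq3$ odd;
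\item[(Z3)] $(A_2,A_5)$, $(A_2,E_6)$, $(E_6,A_2)$ or $(I_2(5),I_2(5))$.
\end{itemize}

\begin{thm}\label{thm:centralizer}
\begin{enumerate}
\item Let $\Psi$ be a finite component of $\Pi^I$. Suppose that $(X,\Psi)$ is exceptional for no component $X$ of $I$. Then $\hY_I$ fixes $\Psi$ pointwise. In particular, $W(\Psi)$ is a direct factor of $Z_W(W_I)$.
\item Let $(X,\Psi)$ be an exceptional pair of types, and let $I$ be a Coxeter graph with a component of type $X$. Then, in some Coxeter system containing $I$, the group $\hY_I$ moves a root in a finite component of $\Pi^I$ of type $\Psi$.
\end{enumerate}
\end{thm}

The direct factor statement extends \cite[Corollary 4.2]{Nui12}, where all components of $I$ of finite type are required to be of $(-1)$-type.

\section{Proof of Theorems \ref{thm:main} and \ref{thm:centralizer}(1): General properties}\label{sec:general}

\subsection{Reduction to finite rank}

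Let $w\in\hY_I$, and let $\Psi$ be a finite component of $\Pi^I$. The set $I^-=\{s\in I\mid w\alpha_s=-\alpha_s\}$ is a union of components of $I$. It is of finite type, because $w$ makes only finitely many positive roots negative. Put $w^+=w\,w_0(I^-)$. This element preserves each component of $\Pi_I$ and agrees with $w$ on $\Phi^{\perp I}$.

\begin{lem}\label{lem:red}
The element $w$ moves only finitely many elements of $\Pi^I_\fin$. Moreover, there is a finite set $S'\subseteq S$ with $w\in W_{S'}$ and $\Psi\subseteq\Phi_{S'}$ such that each component of $I$ either is apart from $S'$, or is contained in $S'$ and of finite type.
\end{lem}
\begin{proof}
The first claim holds because $w$ permutes the linearly independent set $\Pi^I_\fin$ and $(w-1)V$ has finite dimension.

Suppose that $u\Pi_I=\Pi_I$, and decompose $u$ by Proposition \ref{prop:dec} with $J=I$. A component of $I$ apart from $K_0,\dots,K_{i-1}$ is a component of $J_i$, so it is apart from $K_i$ or contained in $K_i$. Hence $\bigcup_iK_i$ has the last property required of $S'$. This property is preserved by finite unions. Take for $S'$ the union of $I^-$ and the sets obtained from $u=w^+$ and from $u=s_\gamma$, $\gamma\in\Psi$.
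\end{proof}

The roots of $\Phi_{S'}$ orthogonal to $\Phi_{I\cap S'}$ are exactly those lying in $\Phi^{\perp I}$. So $w$ and $\Psi$ keep their roles when $(S,I)$ is replaced by $(S',I\cap S')$, and this replacement only discards components of $I$. Therefore, until the end of Section \ref{sec:cases}, \emph{we assume that $S$ is finite and $I$ is of finite type}. We fix $w\in\hY_I$ and put
\[
\Sigma=W(\Psi)\Psi,\qquad \Omega=\bigcup_{j\in\mathbb Z}w^j\Sigma .
\]
Then $\Omega$ is a finite subsystem. Since $\Sigma$ is a component of $\Phi^{\perp I}$, the following holds for every $g\in W$.
\begin{itemize}
\item[($*$)] A root orthogonal to $g\Phi_I$ lies in $g\Sigma$ or is orthogonal to it. Hence an irreducible subsystem that is orthogonal to $g\Phi_I$ and meets $g\Sigma$ is contained in $g\Sigma$.
\end{itemize}

\subsection{Extensions of a parabolic subsystem}

Let $P$ be a finite parabolic subsystem with base $\Delta$. An \emph{extension} of $\Delta$ is a root $\delta\notin\Delta$ such that $\Delta\cup\{\delta\}$ is a base of a finite parabolic subsystem. Let $Q_\delta$ be the component of that subsystem containing $\delta$. Each component of $P$ is contained in $Q_\delta$ or orthogonal to it. Let $\nu_\delta$ be the product of the longest elements of $W(Q_\delta)$ and $W(P\cap Q_\delta)$, in this order, for the bases given by $\Delta\cup\{\delta\}$. Then (N1)--(N4) apply to $\nu_\delta$. If $g\in W$ preserves $\Delta$, then $g\delta$ is an extension and $\nu_{g\delta}=g\nu_\delta g^{-1}$.

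\begin{lem}\label{lem:ext}
Each $u\in W$ with $u\Delta=\Delta$ is a product of elements $\nu_\delta$. Consequently, if every $\nu_\delta$ fixes a component $C$ of $P$ pointwise, then each element of $W$ preserving $P$ agrees on $C$ with an element of $W(C)$.
\end{lem}
\begin{proof}
We may assume that $\Delta=\Pi_J$. In Proposition \ref{prop:dec}, the root $\delta_i=u_i^{-1}\alpha_{t_i}$ is an extension, and $\nu_{\delta_i}=u_i^{-1}\nu_iu_i$. Thus $u_{i+1}=u_i\nu_{\delta_i}$, which proves the first claim. For the second, an element preserving $P$ has the form $vu$ with $v\in W(P)$ and $u\Delta=\Delta$.
\end{proof}

A component $C$ of $P$ is \emph{isolated} if no irreducible finite parabolic subsystem of rank one greater than $C$ contains $C$ and is orthogonal to $P\sm C$.

\begin{lem}\label{lem:list}
Let $C$ be isolated, and suppose that $\nu_\delta$ does not fix $C$ pointwise. Then $C\subseteq Q=Q_\delta$, and one of the following holds:
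\begin{itemize}
\item[(i)] $Q$ has type $A$, and $P\cap Q$ has two components;
\item[(ii)] $C$ has type $A_k$, and $P$ has a component of type $A_m$ with $m>k$;
\item[(iii)] $(Q,P\cap Q,C)$ has type $(D_{k+m+1},D_kA_m,D_k)$, with $k\geq3$ and $m\geq2$ even;
\item[(iv)] $(Q,P\cap Q,C)$ has type $(E_6,A_2^2A_1,A_2)$;
\item[(v)] $(Q,P\cap Q,C)$ has type $(E_7,A_3A_2A_1,A_3)$.
\end{itemize}
In cases (iii) and (v), $\nu_\delta$ preserves $\Delta\cap C$.
\end{lem}
\begin{proof}
Clearly $C\subseteq Q$. Put $C'=Q\cap(P\sm C)^\perp$. It cannot be irreducible of rank one greater than $C$. In particular $P\cap Q$ is reducible, and type $A$ gives (i).

Let $Q$ have type $B_n$ or $D_n$, with $\delta$ corresponding to $r_j$. If $C$ corresponds to $r_1,\dots,r_{j-1}$, then $j\geq3$ by (N2), and $C'$ has type $B_j$ or $D_j$, which is impossible. Otherwise (N2) shows that $Q$ has type $D_n$ and $j\geq3$ is odd. This gives (ii) if $n-j=2$, and (iii) if $n-j\geq3$.

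Let $Q$ be of exceptional type. If $C$ has rank $1$, then $Q$ has type $E_6$ by (N4). So $P\cap Q$ has type $A_4A_1$ or $A_2^2A_1$, and (ii) holds. Let $C$ have rank at least $2$. The first column of Table \ref{tab} shows that $(P\cap Q)\sm C$ is not of type $A_1$. This leaves the following types for $(Q,P\cap Q)$:
\begin{gather*}
(E_6,A_2^2A_1),\quad(E_7,A_3A_2A_1),\quad(E_7,A_4A_2),\\
(E_8,A_4A_2A_1),\quad(E_8,A_4A_3),\quad(E_8,D_5A_2).
\end{gather*}
Assume that (ii) fails. The first two types give (iv) and (v). In the next three, $C$ has type $A_4$ and $C'$ has type $A_5$, $A_5$ and $D_5$, respectively. In the last, $(C,C')$ has type $(D_5,E_6)$ or $(A_2,A_3)$. So the last four are impossible. The final assertion follows from (N2) and (N4).
\end{proof}

\subsection{Two rigidity lemmas}

An \emph{envelope} is an irreducible finite subsystem $C\supseteq\Sigma$ such that each component of $\Phi_I$ is contained in $C$ or orthogonal to it. For example, $\Sigma$ is an envelope. We call $C$ a \emph{parabolic envelope} if, in addition, $C\cup\Phi_I$ is parabolic. In that case, any $Q_\delta\supseteq C$ arising from an extension of a base of $C\cup\Phi_I$ is again a parabolic envelope.

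\begin{lem}\label{lem:rigidA}
Suppose that $\Sigma$ has type $A_k$, is not dominated by $I$, and satisfies $w\Sigma=\Sigma$. Let $Q$ be an envelope of type $A$ containing a component of $\Phi_I$ of rank less than $k$. Then $wQ=Q$.
\end{lem}
\begin{proof}
Write $Q=A(T_0\sqcup T_1\sqcup\dots\sqcup T_r)$, where $A(T_1),\dots,A(T_r)$ are the components of $\Phi_I$ in $Q$. Then $\Sigma=A(T_0)$ by ($*$). We have $|T_i|\leq|T_0|$ for all $i$, and we may assume that $|T_1|<|T_0|$. In particular $|T_0|\geq3$. We prove by induction on $j$ that $w$ preserves $Q_j=A(T_0\cup\dots\cup T_j)$. The case $j=0$ is a hypothesis.

Let $j\geq1$ and $T'=T_0\cup\dots\cup T_{j-1}$. There is a permutation $g\in W(Q_j)$ such that each of $gT_1,\dots,gT_j$ lies in $T'$ or in $T_j$, while $gT_0$ meets both. Indeed, if $|T_j|<|T_0|$, exchange $T_j$ with a subset of $T_0$. Otherwise $j\geq2$; send $T_j$ onto $T_0$, send $T_1$ into $T_j$, and fix $T_2,\dots,T_{j-1}$.

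Choose $a\in gT_0\cap T_j$ and $b\in gT_0\cap T'$. By induction $w$ is an isometry of $A(T')$, so $wA(T'\sm\{b'\})=A(T'\sm\{b\})$ for some $b'\in T'$. Put $\beta=w(e_a-e_{b'})$. Since $w=\pm1$ on $A(T_j)$, the roots of $A(T')\cup A(T_j)$ orthogonal to $\beta$ are exactly those of
\[
A(T'\sm\{b\})\cup A(T_j\sm\{a\}).
\]
Hence $\beta$ is orthogonal to $A(gT_1),\dots,A(gT_j)$. It is also orthogonal to the components of $\Phi_I$ outside $Q_j$, which both $w$ and $g$ preserve. So $\beta$ is orthogonal to $g\Phi_I$.

Now take a third element $c\in gT_0$. If $c\in T_j$, then $\beta$ is not orthogonal to $e_a-e_c$; if $c\in T'$, it is not orthogonal to $e_b-e_c$. Both roots lie in $g\Sigma$. By ($*$), $\beta\in g\Sigma\subseteq Q_j$. As $Q_j$ is generated by $A(T')$, $A(T_j)$ and $e_a-e_{b'}$, we get $wQ_j=Q_j$.
\end{proof}

\begin{lem}\label{lem:rigidD}
Let $Q=D(T\sqcup T_1)$ be an envelope. Suppose that $\Sigma=D(T_0)$ with $T_0\subseteq T$, that $A(T_1)$ is a component of $\Phi_I$, and that $3\leq|T_1|\leq|T_0|$. If $w$ preserves $D(T)$, then it preserves $\spn Q$.
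\end{lem}
\begin{proof}
The other components of $\Phi_I$ in $Q$ lie in $D(T\sm T_0)$. Let $g\in W(Q)$ exchange $T_1$ with a subset of $T_0$. Then $g\Phi_I\cap Q\subseteq D(T)$. The irreducible subsystem $wD(T_1)$ is orthogonal to $D(T)$ and to $\Phi_I\sm Q$, hence to $g\Phi_I$. It contains $A(T_1)$, which lies in $g\Sigma$. By ($*$), $wD(T_1)\subseteq g\Sigma\subseteq Q$. Finally, $D(T)$ and $D(T_1)$ together span $\spn Q$.
\end{proof}

\subsection{Maximal envelopes}

We say that $w$ is \emph{inner at $\Sigma$} if, on some envelope $C$, it agrees with an element of $W(C)$. This holds in particular when $w$ fixes $\Sigma$ pointwise.

\begin{lem}\label{lem:A}
Assume the hypotheses of Lemma \ref{lem:rigidA}, with $Q$ a parabolic envelope. Then $w$ is inner at $\Sigma$.
\end{lem}
\begin{proof}
Choose such a parabolic envelope $C$ of maximal rank $n$. Then $n\geq k+2\geq4$, and $wC=C$ by Lemma \ref{lem:rigidA}. Write $C=A(T)$ with $T=T_0\sqcup\dots\sqcup T_r$ as in the proof of that lemma.

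We claim that $C$ is isolated in $P=C\cup\Phi_I$. Otherwise a base of $C$ extends, by one root $\beta$ orthogonal to $P\sm C$, to a base of an irreducible finite root system. This system has type $A$, $B$, $D$ or $E$. So $\beta$ is joined to just one vertex of the path $A_n$, the $p$-th from an end, with $p\leq3$. Thus there is a $p$-subset $U\subseteq T$ such that $\beta$ is orthogonal to $e_i-e_j$ exactly when $U$ contains both or neither of $i,j$. Applying $W(C)$ to $\beta$, we can make $U$ any $p$-subset. If $p\leq k$, take $U\subsetneq T_0$. Otherwise $p=3$, $k=2$ and $|T_1|=2$, and we let $U$ consist of $T_1$ and one element of $T_0$. In both cases $\beta\notin C$ is orthogonal to $\Phi_I$ but not to $\Sigma$. This contradicts ($*$) and proves the claim.

Case (i) of Lemma \ref{lem:list} contradicts the maximality of $n$. Case (ii) is impossible because $\Sigma$ is not dominated, and (iii)--(v) are impossible because $C$ has type $A_n$ with $n\geq4$. Now apply Lemma \ref{lem:ext}.
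\end{proof}

\begin{lem}\label{lem:D}
Suppose that $\Sigma$ is not dominated by $I$. Let $C=D(T)$ be a $w$-stable parabolic envelope with $\Omega=D(T_0)$ for some $T_0\subseteq T$. Assume that $|T|\geq5$, or that $|T|=|T_0|=4$. Then $w$ is inner at $\Sigma$.
\end{lem}
\begin{proof}
Choose such a $C$ with $n=|T|$ maximal, and put $k=|T_0|\geq2$. Since $\Sigma$ is not dominated, each component $A_m$ of $\Phi_I$ with $m$ even satisfies $3\leq m+1\leq k$. Here we use (a) for $k=2,3$ and (b) for $k\geq4$. If such a component exists, then $k\geq3$, so $\Omega=\Sigma$.

Let $\Delta$ be a base of $P=C\cup\Phi_I$. Consider an extension $\delta$ with $C\subseteq Q=Q_\delta$. The possible types of $(Q,P\cap Q)$ are as follows.
\begin{itemize}
\item $(D_{n+1},D_n)$, $(E_7,D_5A_1)$ or $(E_8,D_7)$. By Section \ref{sec:finite}, $Q$ contains a subsystem $D(T\cup\{b\})\supseteq C$ orthogonal to $P\sm C$. (For $n=4$ we may change the coordinates of $C$, since then $\Omega=C$.) The subsystem $D(T_0\cup\{b\})$ contradicts ($*$).
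\item $(D_{n+m+1},D_nA_m)$ with $m\geq2$ even. Since $Q$ is parabolic, Lemma \ref{lem:rigidD} gives $wQ=Q$. This contradicts the maximality of $n$.
\item $(E_8,D_5A_2)$. Apply Lemma \ref{lem:rigidD} to a subsystem $D_8$ of $Q$ containing $P\cap Q$. We get $wQ=Q$. As $E_8$ has no nontrivial graph automorphism, $w$ is inner at $\Sigma$.
\item $(D_{n+m+1},D_nA_m)$ with $m$ odd, or $(E_7,D_6)$. Then $\nu_\delta$ fixes $C$ pointwise, by (N2) and (N4).
\item $(E_6,D_5)$. By (N3), $\nu_\delta$ permutes cyclically the three neighbours of the branch vertex of $\Delta\cap C$.
\end{itemize}
We may assume that only the last two cases occur. For $n\neq5$, Lemma \ref{lem:ext} finishes the proof. For $n=5$, write $w=vu$ with $v\in W(P)$ and $u\Delta=\Delta$. By Lemma \ref{lem:ext}, $u$ induces an even permutation of the three neighbours. It also induces a graph automorphism of $\Delta\cap C$, which must therefore be trivial. (This parity argument is from \cite[Section 6.1.1]{Nui12}.)
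\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:centralizer}(1): The two cases}\label{sec:cases}

The next proposition reduces both theorems to finite Coxeter groups.

\begin{prop}\label{prop:key}
\begin{enumerate}
\item If $\Sigma$ has type $D_k$ with $k\geq4$, then $w\Sigma=\Sigma$.
\item Suppose that $\Sigma$ is not dominated by $I$. If $\Sigma$ has type $A_k$ with $k\geq2$, suppose also that $w$ fixes pointwise each component of $\Phi_I$ of type $A_k$. Then $w$ is inner at $\Sigma$.
\end{enumerate}
\end{prop}

To prove it, put $P=\Phi\cap\spn(\Phi_I\cup\Omega)$. This is a $w$-stable finite parabolic subsystem. Each of its components is spanned by the components of $\Phi_I$ and $\Omega$ that it contains. Let $C$ be the component of $P$ containing $\Sigma$.

\subsection{The first case: $C$ meets $\Phi_I$}

Put $L=C\cap\Phi_I\neq\emptyset$. Since $wL=L$, we have $wC=C$, and so $\Omega\subseteq C$. The other components of $P$ lie in $\Phi_I$, so $C$ is a parabolic envelope. The reducible subsystem $L\sqcup\Omega$ has the same rank as $C$. Thus no root of $C\cap L^\perp$ is orthogonal to $\Omega$, and ($*$) gives $\Omega=C\cap L^\perp$.

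In particular $\Omega$ is parabolic in $C$. The graph of $C$ has at most one branch vertex, so $\Omega$ has at most one component of type $D_k$ with $k\geq4$. This proves (1).

For (2), we may assume that $\Omega$ has rank at least $2$, since otherwise $w$ fixes it pointwise. We may also assume that $w$ does not agree on $C$ with an element of $W(C)$. Then $C$ has rank at least $3$ and a nontrivial graph automorphism. Type $A$ is impossible, because it has no reducible subsystem of full rank. Type $F_4$ is impossible, because $w$ would exchange the two orbits of roots, whereas it sends each root of $L$ to itself or its negative. Three types remain.

\emph{Type $D_n$ with $n\geq5$.} Here $w$ is a signed permutation, so it preserves each partner in $\Omega$. As $\langle w\rangle$ is transitive on the components of $\Omega$, and $\Omega$ has rank at least $2$, there are no partners. So $\Omega=D(T_0)$, and Lemma \ref{lem:D} applies.

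\emph{Type $E_6$.} The pair $(L,\Omega)$ has type $(A_1,A_5)$, $(A_2,A_2^2)$ or $(A_2^2,A_2)$. In the first two cases $C$ is isolated. Indeed, in a subsystem $E_7\supseteq C$ orthogonal to $P\sm C$, the roots orthogonal to $L$ would form a system $D_6$ or $A_5$, contrary to ($*$). Lemmas \ref{lem:list} and \ref{lem:ext} then show that $w$ is inner at $\Sigma$.

In the third case $w$ fixes $L$ pointwise, by hypothesis. Suppose that it exchanges the two elements $\alpha,\beta$ of $\Psi$. Then it acts on $\spn C$ as the orthogonal reflection along $\alpha-\beta$. Extend $\Psi$ to a base of $C$, and take a further simple root $\gamma$ joined to exactly one of $\alpha,\beta$. Then $w\gamma=\gamma\pm(\alpha-\beta)/3$, which is not a root. So $w$ fixes $\Sigma$ pointwise.

\emph{Type $D_4$.} Here $L\sqcup\Omega$ has type $A_1^4$. Since $\Sigma$ is not dominated, $\Phi_I$ has no component $A_m$ with $m\geq2$. By Lemma \ref{lem:ext}, some $\nu_\delta$ does not fix $C$ pointwise, and (N2) forces $Q_\delta$ to have type $D_5$.

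Consider any subsystem $Q\supseteq C$ of type $D_5$ orthogonal to $P\sm C$. In its coordinates, suitably ordered, $L\sqcup\Omega=D(\{1,2\})\sqcup D(\{3,4\})$. Thus $Q$ divides the four components into two pairs. No pair lies in $\Omega$: if $D(\{1,2\})\subseteq\Omega$, then $D(\{1,2,5\})$ contradicts ($*$). Hence $L=L_1\sqcup L_2$ and $\Omega=\Sigma_1\sqcup\Sigma_2$, where $Q_\delta$ pairs $L_i$ with $\Sigma_i$.

Since $w$ exchanges $\Sigma_1$ and $\Sigma_2$, the subsystem $wQ_\delta$ pairs $L_1$ with $\Sigma_2$. Let $g\in W(Q_\delta)$ change the signs of $e_5$ and of one coordinate of $L_1$. It preserves $C$, exchanges $L_1$ and $\Sigma_1$, and fixes $\Sigma_2$ and $P\sm C$. So $gwQ_\delta$ pairs $\Sigma_1$ with $\Sigma_2$, a contradiction. This finishes the first case.

\subsection{The second case: $C$ does not meet $\Phi_I$}

Now $C=\Sigma$ by ($*$). Applying powers of $w$, we find that $P=\Phi_I\sqcup\Omega$. Take the base $\Delta=\Pi_I\cup(\Pi^I\cap\Omega)$. It is preserved by $w^+$, so $w^+$ is a product of elements $\nu_\delta$. By ($*$), $\Sigma$ is isolated.

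Suppose that $\Sigma$ is not of type $A$. Only case (iii) of Lemma \ref{lem:list} can occur for $\Sigma$. So $w\Sigma=\Sigma$, and $w$ fixes $\Sigma$ pointwise unless $\Sigma$ has type $D_k$. This proves (1), and Lemma \ref{lem:D} with $C=\Sigma$ gives (2).

Let $\Sigma$ have type $A_k$, and assume the hypotheses of (2). Then $P$ has no component $A_m$ with $m>k$. Call an extension $\delta$ \emph{short} if $Q_\delta$ has type $A$ and $P\cap Q_\delta$ has type $A_kA_m$ with $1\leq m<k$.

\textbf{Step 1.} Suppose that $\Sigma\subseteq Q=Q_\delta$ for a short extension $\delta$. Write $P\cap Q=\Sigma\sqcup L$; then $L$ is a component of $\Phi_I$. Choose $g\in W(Q)$ with $gL\subseteq\Sigma$ and $L\subseteq g\Sigma$. The subsystem $wQ$ contains the components $w\Sigma$ and $L$ of $P$ and is orthogonal to all others. If $w\Sigma\neq\Sigma$, it is therefore orthogonal to $g\Phi_I$. Then ($*$) gives $wQ\subseteq g\Sigma$, which is impossible by rank. So $w\Sigma=\Sigma$. Now $Q$ is a parabolic envelope, and Lemma \ref{lem:A} applies. From now on, assume that no short extension has $\Sigma\subseteq Q_\delta$.

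\textbf{Step 2.} Call $\nu_\delta$ an \emph{exchange} if $(Q_\delta,P\cap Q_\delta)$ has type $(A_{2k+1},A_k^2)$, or if $k=2$ and it has type $(E_6,A_2^2A_1)$. By (N1) and (N3), an exchange acts on $\Delta$ as an involution that swaps two components of type $A_k$ and fixes the rest pointwise. The conjugate of an exchange by an exchange is an exchange. Hence being equal or swapped by an exchange is an equivalence relation on the components of $P$. Let $\mathcal C$ be the class of $\Sigma$, and let $\Delta_{\mathcal C}$ be the corresponding part of $\Delta$.

Two distinct members of $\mathcal C$ lie in a subsystem $A_{2k+1}$ orthogonal to the other components of $P$. (In the case of $E_6$, take the roots orthogonal to the $A_1$.) By ($*$), they cannot both lie in $\Omega$. So all members of $\mathcal C$ other than $\Sigma$ are components of $\Phi_I$.

Each member of $\mathcal C$ is the image of $\Sigma$ under an element preserving $\Delta$. Hence it is isolated and lies in $Q_\delta$ for no short extension $\delta$. By Lemma \ref{lem:list}, each $\nu_\delta$ fixes $\Delta_{\mathcal C}$ pointwise, or is an exchange, or falls under (iii) or (v) for a member of $\mathcal C$. In every case it preserves $\Delta_{\mathcal C}$. So $w^+$ preserves $\Delta_{\mathcal C}$, and it follows that $w\Sigma=\Sigma$.

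\textbf{Step 3.} Suppose that (iii) or (v) occurs for a member of $\mathcal C$. After conjugating, it occurs for $\Sigma$. Then $k=3$, and in (iii) we have $m=2$. Put $Q=Q_\delta$ in case (iii). In case (v), let $Q$ consist of the roots of $Q_\delta$ orthogonal to the component $A_1$ of $P\cap Q_\delta$.

In both cases $Q$ is an envelope of type $D_6$ containing a component $A_2$ of $\Phi_I$. This component uses three coordinates, and $\Sigma=D(T_0)$ on the other three. By Lemma \ref{lem:rigidD}, $w$ preserves $\spn Q$. In case (v) it also preserves the $A_1$, which is a component of $\Phi_I$. Thus $wQ_\delta=Q_\delta$. In case (iii) we apply Lemma \ref{lem:D}. In case (v), $w$ is inner at $\Sigma$ because $E_7$ has no nontrivial graph automorphism.

\textbf{Step 4.} Otherwise $w^+$ acts on $\Delta_{\mathcal C}$ as a product of exchanges. For $k=1$, Step 2 already shows that $w$ fixes $\Sigma$ pointwise. For $k\geq2$, orient each of the paths in $\Delta_{\mathcal C}$. Counting the paths whose orientation is reversed gives a homomorphism $\Aut(\Delta_{\mathcal C})\to\mathbb Z/2\mathbb Z$. It vanishes on exchanges, since an involution swapping two paths reverses both or neither. By hypothesis, $w^+$ fixes pointwise every path other than $\Psi$. So it fixes $\Psi$ pointwise too. This completes the proof of Proposition \ref{prop:key}. \qed

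\subsection{Conclusion}

Suppose that $w$ agrees with $v\in W(C)$ on an envelope $C$. Put $L=C\cap\Phi_I$, a parabolic subsystem of $C$. Then $\Sigma$ is a component of $R=C\cap L^\perp=C\cap\Phi^{\perp I}$, and $v$ preserves $R\cap\Phi^+$. If $v$ fixes $L$ pointwise, then $v\in W(R)$ by Steinberg's theorem, and hence $v=1$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $w\in Y_I$. If $\Sigma$ is not dominated, then $w$ is inner at $\Sigma$ by Proposition \ref{prop:key}(2). By the preceding observation, it fixes $\Sigma$ pointwise. The other two conditions defining $\Aut_I(\Pi^I_\fin)$ follow from Lemma \ref{lem:red} and Proposition \ref{prop:key}(1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:centralizer}(1)]
Let $w\in\hY_I$. As (Z1) and (Z2) do not occur, Proposition \ref{prop:key}(2) applies. Take $C$, $v$, $L$ and $R$ as above, and suppose that $v$ does not fix $\Sigma$ pointwise. Multiplying $v$ by a central element of $W(L)$, which acts trivially on $R$, we may assume that $v$ fixes the components of $L$ of $(-1)$-type. By the observation above, $v=-1$ on some component $X$ of $L$ not of $(-1)$-type. So $C$ has rank at least $3$. It is not of type $A$, since no permutation acts as $-1$ on $A(T')$ with $|T'|\geq3$.

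Let $C=B(T)$ or $D(T)$, and let $T_0$ be the set of coordinates not occurring in $L$. The element $v$ fixes all partners. So $\Sigma$ lies in $B(T_0)$ or $D(T_0)$, on which the signed permutation $v$ induces a nontrivial graph automorphism. Therefore $C=D(T)$, and $v$ changes an odd number of signs on $T_0$. Hence it changes an odd number of signs on the set $T'$ of coordinates of some component of $L$. If $|T'|=2$, then $v$ fixes a root on $T'$, so this number is even. Thus $|T'|\geq3$, which forces $v=\pm1$ on these coordinates. So $|T'|$ is odd, and that component forms a pair (Z2) with $\Sigma$.

Let $C$ be of exceptional type. If $X=A_m$ with $m\geq4$, the column $A_4$ of Table \ref{tab} shows that $\Sigma=A_k$ with $k\leq4$, which is (Z1). In general, $\Sigma$ is either a component of $C\cap X^\perp$, or a component of the orthogonal complement of a nonempty subsystem in such a component. By Section \ref{sec:finite}, complements of the latter kind have only components $A_k$ with $k\leq n-2$ in $A_n$; only $A_1$ and $A_3$ in $D_5$; only $A_1$, $A_2$, $A_3$ and $A_5$ in $E_6$; and none in $I_2(5)$. So Table \ref{tab} leaves the following possibilities:
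\[
\begin{array}{c|c|c|c|c|c}
X&A_2&A_3&D_5&E_6&I_2(5)\\ \hline
\Sigma&A_1,A_2,A_3,A_5,E_6&A_1,A_3,D_5&A_1,A_3&A_2&I_2(5)
\end{array}
\]
Since $A_3=D_3$, all these pairs are exceptional, a contradiction. The direct factor statement now follows from $Z_W(W_I)=W^{\perp I}\rtimes\hY_I$.
\end{proof}

\section{Examples for all the exceptions}\label{sec:examples}

Components of $I$ that are not needed in an example can be added afterwards as direct factors of $W$; this changes neither $\Pi^I$ nor $Y_I$. So, for Theorem \ref{thm:sharp}, we assume that every component of $I$ has type $A_m$ with $m\geq2$. Put $J=I\sqcup F$.

\subsection{The construction}

A \emph{station} is a Coxeter graph $J'$ with an isomorphism $x\colon J\to J'$. Let $X$ be a component of $I$ of type $A_m$. A \emph{cell} at this station is a graph $M=J'\cup\{t\}$, where the new vertex $t$ is joined to an end of $x(X)$ and $K=J'_{\sim t}$ is one of the following. Here $F'$ denotes a component of $F$.
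\begin{description}
\item[Slide:] $K=x(X)\cup\{t\}$ has type $A_{m+1}$.
\item[Jump:] $K=x(X)\cup\{t\}\cup x(F')$ has type $A_{m+k+1}$, where $F'=A_k$ and $k<m$.
\item[Reversal:] $K=x(X)\cup\{t\}$ has type $B_{m+1}$.
\item[Twist:] $K=x(X)\cup\{t\}\cup x(F')$ has type $D_{m+k+1}$, where $F'=D_k$, $4\leq k\leq m$, and $m$ is even.
\end{description}
The twist is modelled on the subgraph $D_5$ in the counterexample of \cite[Section 7]{Nui12}.

The element $\nu(J',t)\in W_M$ carries the given station to a second station inside $M$. For a slide or a jump, the two stations omit different vertices of $M$, by (N1). For a reversal or a twist they have the same vertices. Either station $x$ of a cell $M$ has the following properties.
\begin{itemize}
\item[(C1)] The roots of $\Phi_M$ orthogonal to $\Phi_{x(I)}$ are those of $\Phi_{x(F)}$.
\item[(C2)] The only $W_M$-conjugate of $\Phi_{x(I)}$ contained in $\Phi_{x(J)}$ is $\Phi_{x(I)}$ itself.
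\end{itemize}
Property (C1) is immediate in coordinates, since $m\geq2$. Property (C2) holds because $W_M$ preserves each component of $\Phi_M$, and $\Phi_{F'}$ has no parabolic subsystem of type $A_m$.

Let $1\neq g\in\Aut_I(F)$ move only components of type $A$, and extend $g$ by the identity on $I$. Let $F_1,\dots,F_p$ be the components not fixed pointwise. Choose a component $X=A_m$ of $I$ of larger rank than all of them. A \emph{round} is the following sequence of cells, each built at the station produced by the previous one. For $i=1,\dots,p$, make $m$ slides at one fixed end of $X$ and then a jump with $F_i$. Finish with $m$ more such slides.

After $m$ slides, the image of $X$ consists of new vertices. A jump moves $F_i$ into the previous image of $X$. So, at the end of a round, the image of $X\cup F_1\cup\dots\cup F_p$ consists of vertices created in that round. The other components of $J$ never move.

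Start at the \emph{base station} $J$ and perform seven rounds, reaching a station $x$. Identify $x(j)$ with $g(j)$ for every $j\in J$. This closes the alternating sequence of stations and cells into a \emph{circuit} through the base station. No two vertices of one cell are identified. Each vertex of the circuit occurs either all along it, or along a single arc contained in two cyclically consecutive rounds.

Now take any family of such circuits, and any family of reversals and twists at the base station, with no vertices in common outside $J$. Let $S$ be the set of all their vertices. Let $\mathcal G$ be the graph whose \emph{nodes} are the stations and cells, each cell being joined to its stations. It consists of the circuits, which meet at the base station, and one leaf for each reversal or twist.

\begin{lem}\label{lem:helly}
Suppose that any two elements of $Z\subseteq S$ lie in a common node. Then the nodes containing $Z$ form a nonempty connected subgraph of $\mathcal G$.
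\end{lem}
\begin{proof}
If $Z\subseteq J$, these nodes include all leaves, and they meet each circuit in the whole circuit or in an arc through the base station. Otherwise take $s\in Z\sm J$. If $s$ belongs to a leaf, that leaf contains $Z$ and is the only node that does.

If not, $s$ occurs only along one arc of one circuit. Every element of $Z$ occurs on this arc. Any two of them share a node of this circuit, since either both lie in $J$ or one occurs only on this circuit. The proper arcs belonging to elements of $Z$ lie within six consecutive rounds. So they are pairwise intersecting intervals of a finite path, and their intersection is a nonempty interval.
\end{proof}

If distinct $s,t\in S$ lie in a common node, let $m(s,t)$ be their label there. This is well defined by Lemma \ref{lem:helly}, since a station is a full subgraph of each adjacent cell. Otherwise put $m(s,t)=6$. Let $(W,S)$ be the resulting Coxeter system. Recall that a connected graph of finite type with at least three vertices has no label $6$.

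\begin{lem}\label{lem:perp}
In this Coxeter system, $\Phi^{\perp I}=\Phi_F$.
\end{lem}
\begin{proof}
Call $u\in W$ \emph{adapted} to a node $N$ if the pair $(u\Phi_I,u\Phi_F)$ is $W_N$-conjugate to $(\Phi_{x(I)},\Phi_{x(F)})$. Here $x$ is $N$ itself if $N$ is a station, and either station of $N$ if $N$ is a cell. By (C1), we then have
\begin{equation}\label{eq:perp}
\Phi_N\cap(u\Phi_I)^\perp=u\Phi_F .
\end{equation}
If $u$ is adapted to a station, it is adapted to the adjacent cells. If $u$ is adapted to a cell, then by (C2) and (C1) it is adapted to each adjacent station whose root system contains $u\Phi_I$. So, by Lemma \ref{lem:helly}, if $u\Pi_I=\Pi_{I'}$ and $u$ is adapted to some node, it is adapted to every node containing $I'$.

Let $\gamma\in\Phi^{\perp I}$ be positive. Decompose $s_\gamma$ by Proposition \ref{prop:dec} with respect to $I$, and write $u_i\Pi_I=\Pi_{I_i}$. The element $u_0=1$ is adapted to the base station. Suppose that $u_i$ is adapted to a node; this node contains $I_i$. Each component of $I_i$ has at least two vertices, and $K_i$ is of finite type, so no label $6$ joins $t_i$ to $I_i$. By Lemma \ref{lem:helly}, some node $N_i$ contains $I_i\cup\{t_i\}$. Then $u_i$ is adapted to $N_i$, and so is $u_{i+1}=\nu_iu_i$. By induction this holds for all $i$.

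For some $i$, the element $\nu_i$ changes the sign of $u_i\gamma$. Then $u_i\gamma\in\Phi_{K_i}\subseteq\Phi_{N_i}$, and \eqref{eq:perp} gives $\gamma\in\Phi_F$. The reverse inclusion is clear.
\end{proof}

\subsection{Proof of Theorems \ref{thm:sharp} and \ref{thm:centralizer}(2)}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Use one circuit for each $1\neq g\in G$ that moves only components of type $A$. The product of the elements $\nu(J',t)$ around this circuit fixes $\Pi_I$ and induces $g$ on $\Pi_F$. It lies in $Y_I$, because $\Pi^I=\Pi_F$ by Lemma \ref{lem:perp}.

Suppose that $G=\Aut_I(F)$. For each dominated component $F'=D_k$, $k\geq4$, choose a component $X=A_m$ of $I$ with $m\geq k$ even. Add a reversal for $X$ and a twist for $X$ and $F'$; when $k=4$, add three twists, one at each end of $F'$. By (N2), the product of the elements given by the reversal and by a twist fixes $\Pi_I$ and induces on $F$ a transposition of two ends of $F'$. These transpositions and the automorphisms $g$ generate $\Aut_I(F)$. By Theorem \ref{thm:main}, $Y_I$ induces nothing more.

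Suppose instead that $G$ moves only components of type $A$, and use only the circuits. Decompose $w\in Y_I$ by Proposition \ref{prop:dec} with respect to $J$. Assume inductively that $J_i$ is a station $x$, with $u_i\Phi_I=\Phi_{x(I)}$. By Lemma \ref{lem:perp}, $t_i$ is joined to $x(I)$. So $K_i$ has at least three vertices and no label $6$, and $J_i\cup\{t_i\}$ lies in a node. The neighbouring stations do not contain $J_i$, so by Lemma \ref{lem:helly} this node is a cell adjacent to $J_i$. Hence $\nu_i$ is the element used in the construction of that cell, or its inverse. Thus $w$ follows a closed walk in $\mathcal G$, and it induces a product of elements of $G$.

The last two assertions of the theorem are clear from the construction.
\end{proof}

\begin{exmp}
Let $I$ be a path $a_1,a_2,a_3,a_4$, and let $F=D_4$ have ends $b_1,b_2,b_3$. For $i=1,2$, join a new vertex $t_i$ to $a_4$ and $b_i$, and put $m(t_1,t_2)=6$. In this group of rank $10$ we have $W^{\perp I}=W_F$. The element $\nu(J,t_1)\nu(J,t_2)\in Y_I$ acts on $F$ by triality. By Theorem \ref{thm:main}, no element of $Y_I$ moves a component $D_4$ when $I$ has type $A_2$, $A_3$ or $A_5$, in any Coxeter group.
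\end{exmp}

\begin{proof}[Proof of Theorem \ref{thm:centralizer}(2)]
We may assume that $I=X$. For (Z1) with $m>k$, apply Theorem \ref{thm:sharp} with $F=A_k^2$.

For (Z1) with $m=k\geq2$, let $I$ and $F$ be paths $a_1,\dots,a_k$ and $b_1,\dots,b_k$. Join $t$ to $a_k$ and $b_1$, join $t'$ to $a_k$ and $b_k$, and put $m(t,t')=6$. Regard $J\cup\{t\}$ and $J\cup\{t'\}$ as two cells at the single station $J$. In each cell, $\Phi_I$ and $\Phi_F$ are the orthogonal complements of each other, and they are the only conjugates of $\Phi_I$ inside $\Phi_J$. So the proof of Lemma \ref{lem:perp} applies, with unordered pairs in the definition of ``adapted''. It gives $\Pi^I=\Pi_F$. By (N1), $\nu(J,t)\nu(J,t')$ reverses both paths. Its product with $w_0(I)$ lies in $\hY_I$ and reverses $F$.

For (Z2), take the root system $D(T_1\sqcup T_0)$ with $|T_1|\geq3$ odd and $|T_0|\geq2$. Choose the simple roots so that $\Phi_I$ is $A(T_1)$ or $D(T_1)$. Then $\Phi^{\perp I}=D(T_0)$. Change the signs of all coordinates in $T_1$ and of one in $T_0$. This element centralizes $W_I$, and its factor in $\hY_I$ acts nontrivially on $\Pi^I$.

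For (Z3), take $W$ of type $E_7$, $E_8$, $E_8$ and $H_4$, respectively. By Table \ref{tab}, $\Pi^I$ has the required type, which is not of $(-1)$-type. The product of $-1\in W$ and the longest element of $W^{\perp I}$ lies in $\hY_I$ and acts nontrivially on $\Pi^I$.
\end{proof}

\end{document}
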